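\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Automorphisms and analytic imaginaries]{Automorphisms and uncoded imaginaries in valued fields with analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haskell, Hrushovski and Macpherson proved that the geometric sorts fail to code all imaginaries in analytic expansions of algebraically closed, real closed and $p$-adic valued fields. We give one short proof for all three settings, using changes of variable in an iterated field of series or germs.
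\end{abstract}
\maketitle

\section{Introduction}

Algebraically closed valued fields, real closed valued fields and the field $\Q_p$ all eliminate imaginaries in the geometric sorts \cite{HHM1,Me,HMR}. Haskell, Hrushovski and Macpherson \cite{HHM2} discovered that each of these results fails once restricted analytic functions are added, the obstruction being a torsor of the graph of an exponential map. They treat the three settings in turn, through an analysis of definable sets based on $C$-minimality, weak o-minimality and $P$-minimality. In this paper we obtain their three theorems by writing down a few automorphisms of one model.

We recall the sorts. Let $K$ be a field with valuation $v$, valuation ring $\Oo$ and maximal ideal $\M$. The sort $S_m$ is the set of lattices $B\Oo^m$, for $B\in\GL_m(K)$. An element of the sort $T_m$ is such a lattice together with a coset $x+B\M^m$, where $x\in B\Oo^m$; the powers here are cartesian. The \emph{geometric sorts} are the field itself, the $S_m$ and the $T_m$. The value group appears as $S_1$, and the residue field as the fibre of $T_1$ over $\Oo$.

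For the algebraically closed setting, fix an algebraically closed field $K_0$ of characteristic zero, complete for a non-trivial valuation of rank one. Its residue characteristic is arbitrary. Let $T^{\an}$ be the theory of $K_0$ expanded by Lipshitz's separated power series \cite{L}.

\begin{theorem}[{\cite[Theorem 1.1]{HHM2}}]\label{acvf}
Elimination of imaginaries in the geometric sorts fails for $T^{\an}$.
\end{theorem}

For the real closed setting, fix any polynomially bounded o-minimal expansion $\bar\R$ of the real field which defines $\exp|_{[0,1]}$, and let $\bar T$ be its theory. Let $T_{\con}$ be the theory of a non-archimedean model of $\bar T$ with a predicate for the valuation ring of finite elements.

\begin{theorem}[{\cite[Theorem 1.2]{HHM2}}]\label{rcvf}
Elimination of imaginaries in the geometric sorts fails for $T_{\con}$.
\end{theorem}

Finally, for any prime $p$, let $T_p^{\an}$ be the theory of $\Q_p$ expanded by the restricted analytic functions of \cite{DD}.

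\begin{theorem}[{\cite[Theorem 1.3]{HHM2}}]\label{padic}
Elimination of imaginaries in the geometric sorts fails for $T_p^{\an}$.
\end{theorem}

Let $T$ be any of these theories and $K\models T$. Put $I=\M$ in residue characteristic $0$, and $I=p^2\Oo$ in residue characteristic $p$. There is an $\emptyset$-definable injective homomorphism
\[
\exp:(I,+)\longrightarrow K^\times .
\]
For $T^{\an}$ and $T_p^{\an}$ it comes from the series $\sum x^i/i!$ on $\M$ or $\sum p^{2i}x^i/i!$ on $\Oo$, according to the residue characteristic. For $T_{\con}$ it comes from the unique solution of $y'=y$, $y(0)=1$ on $[-1,1]$. Its properties transfer from $K_0$, $\Q_p$ or $\bar\R$. Let $E$ be its graph, a subgroup of $G=(K,+)\times K^\times$. We prove the following statement, which gives all three theorems, since a code for $e$ would be interdefinable with $e$.

\begin{theorem}\label{main}
For every $M\models T$ there is a coset $e\in G/E$, in an elementary extension of $M$, such that no finite tuple from the geometric sorts is interalgebraic with $e$ over $M$.
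\end{theorem}

The idea is to adjoin to $M$ an infinitesimal $X$, then a much smaller infinitesimal $Y$, and to let $e$ be the coset of $(X^{-1},Y)$. The substitution
\[
(X^{-1},Y)\longmapsto (X^{-1}+t,\ \exp(t)Y)
\]
fixes $e$ but moves every field element which depends on $Y$. So the field coordinates of a code cannot depend on $Y$. But then, for large $n$, the substitution $Y\mapsto Y+Y^{n+1}$ fixes the whole code, although it moves $e$.

The use of cosets of $E$ is due to \cite{HHM2}, as is the use of the fact that a lattice depends locally constantly on its basis. For Theorem~\ref{acvf} in residue characteristic $0$, two further proofs are known. One is sketched in \cite[Section 5]{HHM2} and uses stabilisers of types in the residue field. The other is the short geometric proof of Halevi, Hasson and Peterzil \cite{HHP}, which comes from an interpretable group whose dp-rank differs from that of its infinitesimal subgroup. The argument below covers all three settings, including mixed characteristic and $p=2$. It uses no rank or dimension, no description of the definable subsets of the valued field, and no orthogonality results. Apart from classical valuation theory and basic o-minimality, we quote only model completeness (Facts~\ref{mc}, \ref{dl} and \ref{mcp}) and Miller's theorem on growth rates (Fact~\ref{miller}). The extension of analytic functions to series by Taylor's formula is a standard device, used over the reals in \cite{DMM}.

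Section 2 contains the construction for $T^{\an}$ and the argument common to all cases. Sections 3 and 4 supply the construction for $T_{\con}$ and $T_p^{\an}$.

\medskip
\noindent{\em Conventions and notation.}
A model and its underlying field have the same name. Unless we say otherwise, automorphisms preserve all the structure, and so act on imaginaries. Algebraic closure is model-theoretic and includes imaginaries.

For $T^{\an}$ and $T_p^{\an}$ we put $\Lambda=\Q$. For $T_{\con}$ we let $\Lambda\subseteq\R$ be the field of exponents of $\bar\R$, which lies in the valuation ring of every model (see Section 3). Call $t\in K$ \emph{small} if $\Lambda t\subseteq I$, so that $\exp(rt)$ is defined for all $r\in\Lambda$. Every model has an elementary extension with a non-zero small element. Indeed, in residue characteristic $0$ all elements of $\M$ are small, and in residue characteristic $p$ compactness provides $t\neq0$ with $v(t)>nv(p)$ for all $n$.

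\section{The algebraically closed case}

The next proposition says that one can adjoin a variable to a model and make substitutions in it. We state it for all three theories, and prove it in this section for $T^{\an}$.

\begin{proposition}\label{ext}
Every $K\models T$ has an elementary extension $K\langle X\rangle$, equipped with a homomorphism $r\mapsto X^r$ from $\Lambda$ to $K\langle X\rangle^\times$ and an auxiliary valuation $\ord$ with value group $\Lambda$, such that the following hold, where $X=X^1$.

{\rm(i)} The valuation $\ord$ is trivial on $K$, and $\ord X^r=r$. Each $f\neq 0$ has a unique \emph{leading term} $cX^r$, meaning that $c\in K^\times$ and $\ord(f-cX^r)>r$.

{\rm(ii)} Let $\alpha$ be an automorphism of $K$, let $t\in K$ be small, and let $h\in K(X)$ satisfy $\ord(h-1)>0$. Then $\alpha$ extends to an automorphism $[\alpha,t,h]$ of $K\langle X\rangle$ which sends $X$ to $\exp(t)hX$, and whose effect on leading terms is
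\[
cX^r\longmapsto\alpha(c)\exp(rt)X^r.
\]

{\rm(iii)} The automorphisms $\tau_n=[\id,0,1+X^n]$, for $n\geq1$, converge pointwise to the identity in the topology of $v$.
\end{proposition}

Let $A_{m,n}$ be the ring of those separated power series in $\xi_1,\dots,\xi_m,\rho_1,\dots,\rho_n$ whose coefficients lie in $\Oo(K_0)$. These rings are closed under partial differentiation, and form a separated Weierstrass system $\A$ in the sense of \cite[Sections 4.1 and 4.4]{CL}. An \emph{analytic $\A$-structure} on a valued field $F$ is a family of ring homomorphisms
\[
A_{m,n}\longrightarrow\{\text{functions }\Oo(F)^m\times\M(F)^n\to\Oo(F)\}
\]
which send the maximal ideal of $A_{0,0}$ into $\M(F)$, send the variables to the coordinate functions, and are compatible with adding dummy variables. These conditions are first order and hold in $K_0$, hence in all models of $T^{\an}$. Every separated power series is a scalar multiple of one in $\A$, so the language of $T^{\an}$ is a definitional expansion of the valued field language with symbols for $\A$.

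We use analytic quantifier elimination only through the resulting model completeness; see \cite{LR} and \cite[Theorems 4.5.15 and 6.3.7]{CL}.

\begin{fact}\label{mc}
Any extension of algebraically closed, non-trivially valued fields with analytic $\A$-structure is elementary.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{ext} for $T^{\an}$]
Take the field of Puiseux series
\[
K\langle X\rangle=\bigcup_{d\geq1}K((X^{1/d})),
\]
with $\ord$ the $X$-adic valuation. Then (i) is clear. Extend $v$ by giving a series with leading term $cX^r$ the value $(r,v(c))$ in $\Q\times v(K^\times)$, ordered lexicographically.

A point of $\Oo^m\times\M^n$ in this field is uniquely of the form $a+\delta$, where $a\in\Oo(K)^m\times\M(K)^n$ and each coordinate of $\delta$ has $\ord>0$. For $g\in A_{m,n}$ define
\begin{equation}\label{taylor}
g(a+\delta)=\sum_{\mu\in\mathbb N^{m+n}}\frac{(\partial^\mu g)(a)}{\mu!}\,\delta^\mu,
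\end{equation}
with $(\partial^\mu g)(a)$ computed in $K$. The sum converges $X$-adically in some $K[[X^{1/d}]]$. Its constant term is $g(a)$, so it lies in $\Oo$. By Leibniz's rule, $g\mapsto g(a+\delta)$ is a ring homomorphism, and the conditions on constants, coordinates and dummy variables are immediate. Thus \eqref{taylor} is an analytic $\A$-structure extending that of $K$. As $K$ is algebraically closed of characteristic zero, so is $K\langle X\rangle$, by Puiseux's theorem. Fact~\ref{mc} gives $K\prec K\langle X\rangle$.

For (ii), define $h^r\in1+XK[[X]]$ by the binomial series, and let $\phi=[\alpha,t,h]$ be the map
\[
\sum_r c_rX^r\longmapsto\sum_r\alpha(c_r)\exp(rt)\,h^rX^r .
\]
On $K((X^{1/d}))$, this applies $\alpha$ to the coefficients and then replaces $X^{1/d}$ by the uniformiser $\exp(t/d)h^{1/d}X^{1/d}$. So $\phi$ is a field automorphism with the stated effect on $X$ and on leading terms. In particular it preserves $\ord$, and so commutes with $X$-adically convergent sums. Since $\phi(a+\delta)=\alpha(a)+\phi(\delta)$, it preserves $\Oo$ and $\M$. Since $\alpha$ commutes with each $\partial^\mu g$, formula \eqref{taylor} shows that $\phi$ commutes with $g$.

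For (iii), note that $\ord((1+X^n)^r-1)\geq n$ for all $r$. Hence $\ord(\tau_n(f)-f)\geq n+\ord f$, and $v(\tau_n(f)-f)$ eventually exceeds any given value.
\end{proof}

The only property of the geometric sorts that we need is the following.

\begin{lemma}\label{sorts}
Let $L\models T$, and let $\tau_n$ be automorphisms of $L$ converging pointwise to the identity on the field. Then each element of $S_m(L)$ or $T_m(L)$ is fixed by $\tau_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $B\in\GL_m(L)$ and $x\in B\Oo^m$. The groups $\GL_m(\Oo)$ and $B\M^m$ are open. So for large $n$ we have $B^{-1}\tau_n(B)\in\GL_m(\Oo)$ and $\tau_n(x)-x\in B\M^m$, and then $\tau_n$ fixes both $B\Oo^m$ and $x+B\M^m$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main} from Proposition~\ref{ext}.}
Here $T$ may be any of the three theories. Enlarging $M$ only strengthens the conclusion, so assume that $M$ contains a small element $t\neq0$. Apply the proposition twice, and put
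\[
N=M\langle X\rangle,\qquad L=N\langle Y\rangle,\qquad e=(X^{-1},Y)E.
\]
The automorphism $\alpha=[\id,0,(1+tX)^{-1}]$ of $N$ fixes $M$ pointwise, preserves leading terms, and sends $X^{-1}$ to $X^{-1}+t$. Its extension $\sigma=[\alpha,t,1]$ to $L$ sends $Y$ to $\exp(t)Y$. As $(t,\exp(t))\in E$, we have $\sigma(e)=e$.

\smallskip
{\em Claim.} If $f\in L$ is fixed by $\sigma^j$ for some $j\geq1$, then $f\in N$.

{\em Proof of Claim.} Suppose $f\neq0$, with leading term $cY^r$, where $c\in N^\times$. Comparing the leading terms of $\sigma^j(f)$ and $f$ gives
\[
\alpha^j(c)\exp(jrt)=c.
\]
In $N=M\langle X\rangle$, the elements $\alpha^j(c)$ and $c$ have the same leading term, while $\exp(jrt)\in M$. Hence $\exp(jrt)=1$, so $r=0$ and $\alpha^j(c)=c$. We have shown that every non-zero element fixed by $\sigma^j$ has order $0$ in $Y$. But $f-c$ is fixed by $\sigma^j$ and $\ord(f-c)>0$. So $f=c\in N$, proving the claim.

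\smallskip
Now let $(b,s)\in\acl(M,e)$ be a finite tuple from the geometric sorts, where $b$ lists the field coordinates and $s$ the others. It belongs to the sorts of $L$, since $L$ is a model. Its orbit under $\sigma$ is finite, since $\sigma$ fixes $M$ and $e$. By the claim, $b$ lies in $N$.

The automorphisms $\tau_n=[\id,0,1+Y^n]$ of $L$ fix $N$ pointwise, so they fix $M$ and $b$. For large $n$ they also fix $s$, by Proposition~\ref{ext}(iii) and Lemma~\ref{sorts}. However, the cosets
\[
\tau_n(e)=(X^{-1},\,Y+Y^{n+1})E
\]
are pairwise distinct, because a coset of $E$ has at most one point with a given first coordinate. Thus $e\notin\acl(M,b,s)$. \hfill$\Box$

\medskip
This completes the proof of Theorem~\ref{acvf}.

\section{The real closed case}

To obtain Theorem~\ref{rcvf} we prove Proposition~\ref{ext} for $T_{\con}$, using germs in place of series. In this section `definable' refers to the o-minimal language of $\bar T$. We quote two standard results.

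\begin{fact}[{\cite[3.10 and 3.13]{DL}}]\label{dl}
The models of $T_{\con}$ are the pairs $(K,\Oo)$ where $K\models\bar T$ and $\Oo$ is a proper convex subring closed under all continuous $\emptyset$-definable functions $K\to K$. An extension of such pairs is elementary if the underlying extension of models of $\bar T$ is elementary.
\end{fact}

\begin{fact}[\cite{Mi1,Mi2}]\label{miller}
The real numbers $r$ for which $x\mapsto x^r$ is definable on $(0,\infty)$ in $\bar\R$ form a field $\Lambda$, and these power functions are $\emptyset$-definable. If $K\models\bar T$ and $f:K^{>0}\to K$ is definable with parameters, then either $f$ vanishes near $0$, or there are $r\in\Lambda$ and $c\in K^\times$ with $\lim_{x\to0^+}f(x)/x^r=c$.
\end{fact}

Each $r\in\Lambda$ is the derivative of $x^r$ at $1$, so is an $\emptyset$-definable element. It is bounded by an integer, so lies in $\Oo$.

\begin{proof}[Proof of Proposition~\ref{ext} for $T_{\con}$]
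Let $K\langle X\rangle$ be the field of germs at $0^+$ of $K$-definable functions, with $X^r$ the germ of $x^r$. By o-minimality, this is the elementary extension of $K$, as a model of $\bar T$, generated by an element $X$ with $0<X<K^{>0}$. Fact~\ref{miller} supplies $\ord$ and the leading terms required in (i). Note that $\ord f>0$ exactly when $f$ is infinitesimal over $K$, that is, $|f|<K^{>0}$.

Take as valuation ring the convex hull of $\Oo(K)$. It omits $X^{-1}$ and meets $K$ in $\Oo(K)$. If $g$ is continuous and $\emptyset$-definable and $0<a\in\Oo(K)$, then the maximum of $|g|$ on $[-a,a]$ is attained at a point of $\Oo(K)$, so belongs to $\Oo(K)$. Hence the convex hull is closed under $g$. By Fact~\ref{dl}, $K\prec K\langle X\rangle$ as models of $T_{\con}$.

For (ii), the element $Z=\exp(t)hX$ is also positive and infinitesimal over $K$. By o-minimality, $\alpha$ extends to a $\bar T$-elementary embedding $\phi$ of $K\langle X\rangle$ into itself with $\phi(X)=Z$. It is onto, since $X$ is definable over $K\cup\{Z\}$ by o-minimal exchange. It preserves the order, $K$ and $\Oo(K)$, hence also the valuation ring and the infinitesimals over $K$. If $f=cX^r(1+\delta)$ with $\ord\delta>0$, then
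\[
\phi(f)=\alpha(c)Z^r(1+\phi(\delta))=\alpha(c)\exp(rt)X^r\cdot h^r(1+\phi(\delta)).
\]
Both $h^r-1$ and $\phi(\delta)$ are infinitesimal over $K$, so the leading term is as required.

For (iii), any $f\in K\langle X\rangle$ has the form $g(X)$ with $g$ a $K$-definable function, and $g$ is continuous at $X$ by the monotonicity theorem. By (i), $X^n\to0$ in the ordered field $K\langle X\rangle$. Therefore
\[
\tau_n(f)=g(X+X^{n+1})\longrightarrow g(X)=f
\]
in the order topology, which is also the topology of the non-trivial convex valuation~$v$.
\end{proof}

\section{The $p$-adic case}

Here we return to Puiseux series. Let $\A$ now be the separated Weierstrass system
\[
A_{m,n}=\Z_p\langle\xi_1,\dots,\xi_m\rangle[[\rho_1,\dots,\rho_n]]
\]
of \cite[Section 4.4]{CL}, where $\Z_p\langle\xi\rangle$ denotes the ring of power series over $\Z_p$ whose coefficients tend to $0$. These rings are again closed under partial differentiation. They define on $\Q_p$ the same structure as the restricted analytic functions: each restricted series is a rational multiple of an element of some $A_{m,0}$, and conversely $g(\xi,p\eta)$ is a restricted series for each $g\in A_{m,n}$. So we may regard models of $T^{\an}_p$ as valued fields with analytic $\A$-structure.

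Recall that a valued field of characteristic zero is \emph{$p$-adically closed} if it is henselian, its residue field is $\mathbb F_p$, and its value group is a $\Z$-group with least positive element $v(p)$. The counterpart of Fact~\ref{mc} again comes from analytic quantifier elimination; see \cite[Section 4]{CLR} and \cite[Theorem 6.3.7]{CL}.

\begin{fact}\label{mcp}
Any extension of $p$-adically closed fields with analytic $\A$-structure is elementary.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{ext} for $T_p^{\an}$]
Give the Puiseux series field $K\langle X\rangle$ the valuation $v$ and the analytic structure \eqref{taylor} of Section 2. The valuation $v$ is henselian, being composed of the henselian valuation $\ord$ and the henselian valuation of $K$. Its residue field is $\mathbb F_p$. Its value group $\Q\times v(K^\times)$ has least positive element $v(p)$ and is divisible modulo $\Z v(p)$, so is a $\Z$-group. Thus $K\langle X\rangle$ is $p$-adically closed, and $K\prec K\langle X\rangle$ by Fact~\ref{mcp}. The proofs of (i)--(iii) in Section 2 did not use that $K$ is algebraically closed, and apply unchanged.
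\end{proof}

This proves Theorem~\ref{main} in the last case, and with it Theorem~\ref{padic}.

\end{document}
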